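\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand\N{\mathbb{N}}
\newcommand\Nstar{\N^*}
\newcommand\PP{\mathbb{P}}
\newcommand\calU{\mathcal{U}}
\newcommand\calQ{\mathcal{Q}}
\newcommand\cee{\mathfrak{c}}
\newcommand\CH{\mathsf{CH}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\cl{\operatorname{cl}}
\newcommand\dom{\operatorname{dom}}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\pure{\sqsubseteq}

\begin{document}

\title[A point with normal complement in $\Nstar$ but not in $\beta\N$]
      {A point whose complement is normal in $\Nstar$\\ but not in $\beta\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a model with a selective ultrafilter~$p$ such that
$\Nstar\setminus\{p\}$ is normal and $\beta\N\setminus\{p\}$ is not.
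So the two forms of the classical non-normality question for a point
of~$\Nstar$ are not equivalent; this answers a question of Hart and van~Mill.
The \v{C}ech-Stone remainder of $\Nstar\setminus\{p\}$ can be given any finite
number $d\ge2$ of points.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the space that is left when one point is removed
from~$\Nstar$, the \v{C}ech-Stone remainder of~$\N$.

Given $p\in\Nstar$ one can ask whether $\Nstar\setminus\{p\}$ is normal and
whether $\beta\N\setminus\{p\}$ is normal.
Under~$\CH$ neither is.
This is due to Gillman~\cite{Gillman} for non-$P$-points and to
Rajagopalan~\cite{Rajagopalan} and Warren~\cite{Warren} for $P$-points.
Be\v{s}lagi\'c and van Douwen~\cite{BvD} reached the same conclusion from the
assumption that the reaping number equals~$\cee$.
In~$\ZFC$ non-normality is known for special points, such as accumulation
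points of countable discrete sets~\cite{BS} and minimal
ultrafilters~\cite{BH}; see also~\cite{Logunov}.

As $\Nstar\setminus\{p\}$ is closed in $\beta\N\setminus\{p\}$, normality of
the larger space implies that of the smaller.
The converse holds if $\Nstar\setminus\{p\}$ is $C^*$-embedded in~$\Nstar$,
which is consistently the case for every~$p$, see~\cite{vDKvM}.
The problem list of Hart and van Mill originally treated the two properties as
equivalent.
Its present version points out that it is not known whether the implication
can be reversed, see \cite[Question~13]{Problems}.
We show that it cannot.

\begin{maintheorem}
Assume $\CH$ and let $d\ge2$ be a natural number.
There is a forcing extension, with the same cardinals and with $\cee=\aleph_2$,
in which there is a selective ultrafilter~$p$ such that
\begin{enumerate}
\item $\Nstar\setminus\{p\}$ is normal,
\item the \v{C}ech-Stone remainder of $\Nstar\setminus\{p\}$ has exactly
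      $d$~points, and
\item $\beta\N\setminus\{p\}$ is not normal.
\end{enumerate}
\end{maintheorem}

In particular $\ZFC$ does not prove that $\Nstar\setminus\{p\}$ is always
non-normal.

Our point of departure is an example from~\cite{Universal}.
There $L$ is the ordinal $\omega_1+1$ with its $G_\delta$-topology, and
$\beta L$ is used to show that no trivial autohomeomorphism of~$\Nstar$ is
universal.
It consists of two closed halves that meet only in the point~$\omega_1$ and
that are interchanged by an involution.
If $\Nstar$ looks like this near~$p$ then $\beta\N\setminus\{p\}$ is not normal.
Unfortunately the halves of $\beta L$ are not normal either once their common
point is removed.
This changes if one uses $\omega_2$ in place of~$\omega_1$.
Two closed sets that accumulate at the top point must then meet in an ordinal
of cofinality~$\omega_1$; this is the idea of van Douwen's example
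in~\cite{vanDouwen}.

We make $\Nstar$ behave near~$p$ like $d$~copies of this longer space, tied
together at the top.
An embedding would not suffice for this.
We must control every closed set that accumulates at~$p$, and the division into
$d$~pieces must extend to all of $\Nstar\setminus\{p\}$.
Section~\ref{sec.point} reduces this to four combinatorial conditions and
Section~\ref{sec.model} forces them.

The partial order is a relative of iterated Sacks forcing~\cite{BL}, with
conditions presented as closed subsets of a product, as in~\cite{Kanovei}.
Trees that split on a set of levels from a given filter were used by
Shelah~\cite[Chapter~VI]{Shelah}.
The idea of dividing the complement of a point by means of approximations that
cohere modulo finite sets goes back to Veli\v{c}kovi\'c~\cite{Velickovic}, see
also~\cite{DowShelah}.
The main difficulty is that these approximations restrict the moves available
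in a fusion argument, while we still need certain filters to generate
ultrafilters.
This is dealt with in Lemma~\ref{lemma.main}.

\section{Some preliminaries}

For the basic facts about $\Nstar$ see~\cite{vanMill}.
We identify $\N$ with~$\omega$, and $A^*$ is the clopen subset of~$\Nstar$
determined by $A\subseteq\N$.
The number $d\ge2$ is fixed throughout and $D=\{0,1,\dots,d\}$.

We let $E$ be the set of ordinals below $\omega_2$ of cofinality~$\omega_1$.
It is stationary.
We say that something holds for \emph{almost all} $\alpha\in E$ if it holds for
all members of~$E$ in some closed and unbounded set.

A free ultrafilter $\calU$ is \emph{selective} if for every sequence
$\langle B_m:m\in\omega\rangle$ in~$\calU$ there is $A\in\calU$ such that
$n\in B_m$ whenever $m<n$ are in~$A$.
Such ultrafilters exist under~$\CH$, see~\cite{Mathias}.
We use selectivity in the following form.
\begin{itemize}
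\item[$(*)$]
If $B_\sigma\in\calU$ for every finite $\sigma\subseteq\omega$ then there is a set
$\{m_0<m_1<\cdots\}$ in~$\calU$ such that $m_k\in B_{\{m_0,\dots,m_{k-1}\}}$ for
all~$k$.
\end{itemize}
To see this apply the definition to the sets
$\bigcap\{B_\sigma:\sigma\subseteq m+1\}$ and intersect the result
with~$B_\emptyset$.
The phrase `for $\calU$-many~$m$' means that the set of these~$m$ belongs
to~$\calU$.

\section{What the point should look like}\label{sec.point}

In this section we assume that we have a family $\calU$ of $\aleph_1$ many subsets
of~$\N$ that is closed under finite intersections and, for every
$\beta<\omega_2$, a partition $\{X^j_\beta:j\in D\}$ of~$\N$, such that the
following hold.
\begin{itemize}
\item[(A)] If $\gamma<\beta$ then $A\cap X^0_\beta\subseteq X^0_\gamma$ for some
   $A\in\calU$.
\item[(B)] If $j$ and $k$ are distinct and non-zero then
   $X^j_\beta\cap X^k_\gamma$ is finite, for all $\beta$ and~$\gamma$.
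\item[(C)] The family $\calU\cup\{X^0_\beta:\beta<\omega_2\}$ generates a free
   ultrafilter~$p$.
   For $\alpha\in E$ and $1\le j\le d$ the family
   $\calU\cup\{X^0_\beta:\beta<\alpha\}\cup\{X^j_\alpha\}$ generates a free
   ultrafilter~$q^j_\alpha$.
\item[(D)] For every unbounded $Y\subseteq\omega_2$ there is $A\in\calU$ such that
   for every $B\in\calU$ there is $\beta\in Y$ for which
   $(A\setminus B)\cap X^0_\beta$ is finite.
\end{itemize}
We show that $p$ has properties (1), (2) and (3) of the theorem.

\subsection*{The core}
Let $K=\bigcap\{A^*:A\in\calU\}$.
For $x\in K$ let $\pi(x)$ be the first~$\beta$ with $X^0_\beta\notin x$, and let
$\pi(x)=\omega_2$ if there is no such~$\beta$.
By~(A) we have $\pi(x)>\beta$ iff $X^0_\beta\in x$, so $\pi:K\to\omega_2+1$ is
continuous.
By~(C) the fibre of~$\omega_2$ is~$\{p\}$ and the fibre of $\alpha\in E$ is
$\{q^1_\alpha,\dots,q^d_\alpha\}$.
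Every neighbourhood of~$p$ contains $q^j_\alpha$ for all large enough
$\alpha\in E$.

\begin{lemma}\label{lemma.core}
If $F$ is closed in $\Nstar$ and $p$ is an accumulation point of~$F$ then $p$ is
an accumulation point of $F\cap K$.
\end{lemma}

\begin{proof}
Suppose not.
After intersecting $F$ with a clopen neighbourhood of~$p$ we have
$F\cap K=\{p\}$.
By compactness there is for every~$\beta$ a set $A_\beta\in\calU$ with
$F\cap A_\beta^*\subseteq(X^0_\beta)^*$.
As $|\calU|=\aleph_1$ there are $A'\in\calU$ and an unbounded set~$Y$ such that
$A_\beta=A'$ for all $\beta\in Y$.
Take $A$ for~$Y$ as in~(D) and take $x\in F\cap(A\cap A')^*$ distinct from~$p$.
Then $X^0_\beta\in x$ for all $\beta\in Y$.
Also $x\notin K$, so $A\setminus B\in x$ for some $B\in\calU$.
This contradicts the choice of~$A$.
\end{proof}

\subsection*{The wings}
Let $A_0$ be given by~(D) for $Y=\omega_2$.
Every $x\in A_0^*\setminus\{p\}$ omits some~$X^0_\beta$: this follows from~(C) if
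$x\in K$ and from~(D) if $x\notin K$.
For $1\le j\le d$ put
\[
O_j=A_0^*\cap\bigcup_{\beta<\omega_2}(X^j_\beta)^*,
\]
and enlarge $O_1$ by adding $\Nstar\setminus A_0^*$ to it.
The sets $O_j$ are open, their union is $\Nstar\setminus\{p\}$, and by~(B) they
are pairwise disjoint.
As $q^j_\alpha\in O_j$ for all $\alpha\in E$ we have $\cl O_j=O_j\cup\{p\}$.

\begin{lemma}\label{lemma.club}
If $F$ is closed in $\Nstar$ and $p\in\cl(F\cap O_j)$ then $q^j_\alpha\in F$ for
almost all $\alpha\in E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma.core} the point $p$ is an accumulation point of the compact
set $H=F\cap\cl O_j\cap K$.
Hence $\pi[H]\cap\omega_2$ is closed and unbounded in~$\omega_2$.
If $\alpha\in E\cap\pi[H]$ then $H$ contains a point of~$O_j$ in the fibre
of~$\alpha$, and that point must be~$q^j_\alpha$.
\end{proof}

Now let $F_0$ and $F_1$ be disjoint relatively closed subsets of~$O_j$.
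Their closures in~$\Nstar$ cannot both contain~$p$, for then $F_0$ and~$F_1$ would
have some~$q^j_\alpha$ in common.
So these closures are disjoint.
It follows that $O_j$ is normal and that $\beta O_j=O_j\cup\{p\}$.
Since $\Nstar\setminus\{p\}$ is the topological sum of $O_1$, \dots,~$O_d$, this
proves (1) and~(2).

The sets $O_1$ and $O_2$ are disjoint and closed in $\beta\N\setminus\{p\}$, and
$p$~is in the closure of both.
Every bounded continuous function on $\beta\N\setminus\{p\}$ extends to~$\beta\N$,
so no such function separates them.
This proves~(3).

\subsection*{Autohomeomorphisms}
The involution of~$\beta L$ has its fixed point surrounded by points of period
two.
At~$p$ something similar is unavoidable, for every autohomeomorphism of every
closed subspace.

\begin{proposition}
Let $F$ be closed in~$\Nstar$, with $p$ as an accumulation point, and let $h$ be
an autohomeomorphism of~$F$ that fixes~$p$.
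Then $p$ is an accumulation point of the set of points of period at most~$d$.
\end{proposition}

\begin{proof}
Let $J=\{j:p\in\cl(F\cap O_j)\}$; this set is not empty.
It suffices to find for every $j\in J$ a $k\in J$ such that
$h(q^j_\alpha)=q^k_\alpha$ for almost all $\alpha\in E$.

There is a $k$ such that $p$ is an accumulation point of
$H=F\cap\cl O_j\cap h^{-1}[\cl O_k]$; clearly $k\in J$.
Apply Lemma~\ref{lemma.core} to~$h[H]$ and then to $H\cap h^{-1}[K]$.
We find that $p$ is an accumulation point of $H'=H\cap h^{-1}[K]\cap K$.

On $H'$ the maps $\pi$ and $\pi\circ h$ are continuous and take the
value~$\omega_2$ only at~$p$.
By compactness each is bounded below~$\omega_2$ on any set on which the other is.
Hence almost every $\alpha\in E$ is a limit point of~$\pi[H']$ and satisfies
\[
\pi(x)<\alpha\iff\pi(h(x))<\alpha\qquad(x\in H').
\]
For such an~$\alpha$ the closure of $\{x\in H':\pi(x)<\alpha\}$ meets the fibre
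of~$\alpha$, necessarily in~$q^j_\alpha$.
Then $\pi(h(q^j_\alpha))$ is at most~$\alpha$ and not less than~$\alpha$, so
$h(q^j_\alpha)=q^k_\alpha$.
\end{proof}

\section{The model}\label{sec.model}

We assume $\CH$ and fix a selective ultrafilter~$\calU$.
We shall add a function $x_G:\omega_2\times\omega\to D$ such that the
ground-model family~$\calU$ and the sets $X^j_\beta=\{m:x_G(\beta,m)=j\}$ satisfy
(A)--(D).

\subsection*{Step 1: the partial order}

Let $\Omega=D^{\omega_2\times\omega}$, with the product topology.
The pair $(\gamma,k)$ \emph{precedes} $(\beta,m)$ if $\gamma<\beta$, or
$\gamma=\beta$ and $k<m$.
This is a well-order.
We call $m$ the \emph{level} of $(\beta,m)$.
A function~$c$ from a finite set of ordinals to~$D$ is \emph{admissible} if
$c(\beta)=c(\gamma)$ whenever $\gamma<\beta$ and $c(\gamma)\neq0$.
So it consists of zeros followed by repetitions of one non-zero value; either
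part may be empty.

\subsubsection*{Conditions}
A condition $r\in\PP$ consists of the following data.
\begin{itemize}
\item A countable set $S\subseteq\omega_2$, the \emph{support}, and finite sets
  $a_m\subseteq S$, the \emph{frames}, such that every $\beta\in S$ belongs
  to~$a_m$ for all but finitely many $m\in\omega$.
\item A set $A\in\calU$ of \emph{free levels} and a function
  $\varepsilon:\omega\setminus A\to\{1,\dots,d\}$.
  A pair $(\beta,m)\in S\times\omega$ is \emph{free} if $m\in A$ and
  $\beta\in a_m$, and \emph{bound} otherwise.
\item For every bound pair a function $f_{\beta,m}:\Omega\to D$ that depends on
  finitely many coordinates only, all of which are in $S\times\omega$ and precede
  $(\beta,m)$.
  If $m\notin A$ and $\beta\in a_m$ then $f_{\beta,m}$ must take its values in
  $\{0,\varepsilon(m)\}$.
\end{itemize}
We write $S^r$, $a^r_m$, and so on, when necessary.
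The \emph{body} $[r]$ is the closed set of all $x\in\Omega$ such that
$x(\beta,m)=f_{\beta,m}(x)$ for all bound pairs and $x(\cdot,m)$ is admissible
on~$a_m$ for all $m\in A$.
Membership of~$[r]$ depends only on the coordinates in $S\times\omega$.

A \emph{choice} for~$r$ assigns values to the free pairs, admissibly on each
free level.
By recursion every choice extends to a point of~$[r]$.
This point is unique on $S\times\omega$, and each of its coordinates there is
determined by finitely many values of the choice.
An \emph{$n$-history} of~$r$ is the restriction of a choice to the levels
below~$n$.
There are finitely many of these for each~$n$.

\subsubsection*{The order}
We say that $s$ \emph{follows~$r$ at level~$m$} if $a^s_m\cap S^r=a^r_m$ and, in
case $m\notin A^r$, also $m\notin A^s$ and $\varepsilon^s(m)=\varepsilon^r(m)$.
We define
\begin{itemize}
\item $s\le r$ if $S^r\subseteq S^s$, $[s]\subseteq[r]$, and $s$ follows~$r$ at
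  all but finitely many levels;
\item $s\pure r$ ($s$ is a \emph{pure} extension of~$r$) if $s\le r$ and
  $s$~follows~$r$ at all levels;
\item $s\le_n r$ if $s\pure r$, $A^s\cap n=A^r\cap n$, and $a^s_m=a^r_m$ for
  $m<n$.
\end{itemize}
These relations are transitive.
We force with~$\le$.

\subsubsection*{Simple extensions}
An ordinal $\beta\notin S^r$ can be added to the support: add it to every frame
and let $f_{\beta,m}=0$ for $m\notin A^r$.

If $Z\notin\calU$ and an admissible function $t_m$ on~$a^r_m$ is given for each
$m\in A^r\cap Z$, then we can \emph{bind} these levels.
Remove them from~$A^r$, let $f_{\beta,m}$ be constant with value $t_m(\beta)$ for
$\beta\in a^r_m$, and let $\varepsilon(m)$ be the non-zero value of~$t_m$, or~$1$
if there is none.
The result is a pure extension of~$r$.
If all $t_m$ are identically zero we say that we bind the levels \emph{to zero}.
If we use an $n$-history~$t$, with $Z=n$, we call the result~$r_t$.
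So $[r_t]=\{x\in[r]:t\subseteq x\}$.

For fixed $n$ the conditions~$r_t$ are predense below~$r$.
Indeed, if $s\le r$ and $u$ is a long enough history of~$s$ then
$[s_u]\subseteq[r_t]$ for some~$t$, and then $s_u\le r_t$.

\subsubsection*{The generic point}
For every pair $(\beta,m)$ the conditions on whose body that coordinate is
constant form a dense set.
So a generic filter~$G$ determines a function $x_G:\omega_2\times\omega\to D$.
If $r\in G$ and $W$ is a clopen set that contains~$[r]$ then $x_G$ belongs to (the
reinterpretation of)~$W$, because the finitely many coordinates involved are
constant on the body of some extension of~$r$ in~$G$.
In particular $x_G$ satisfies all requirements that define~$[r]$.

\subsection*{Step 2: combining conditions}

\begin{lemma}\label{lemma.pure}
If $s\le r$ then there is $s'\le s$ with $s'\pure r$.
\end{lemma}

\begin{proof}
Take $N$ such that $s$ follows~$r$ at all levels $m\ge N$.
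Take $n\ge N$ and an $n$-history~$u$ of~$s$ such that all points of~$[s_u]$ have
the same value $y(\beta,m)$ at each pair with $m<N$ and $\beta\in a^r_m$.
Change $s_u$ at each level $m<N$, as follows.
The frame becomes~$a^r_m$, and for $\beta\in a^r_m$ the function $f_{\beta,m}$
becomes the constant $y(\beta,m)$.
The value $\varepsilon(m)$ becomes $\varepsilon^r(m)$ if $m\notin A^r$; otherwise
it becomes the non-zero value of $y(\cdot,m)$, or~$1$ if there is none.
As $[s_u]\subseteq[r]$ this gives a condition~$s'$.
It has the same body as~$s_u$ and it follows~$r$ at all levels.
\end{proof}

\subsubsection*{Restriction and amalgamation}
For $\eta<\omega_2$ we obtain $r\restr\eta$ by intersecting the support and the
frames with~$\eta$ and keeping $A$, $\varepsilon$, and the functions $f_{\beta,m}$
with $\beta<\eta$.
Then $r\pure r\restr\eta$.
Every choice for $r\restr\eta$ extends to one for~$r$.
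Hence, if $s\le r$ and $S^r\subseteq\eta$ then $s\restr\eta\le r$.

Assume $v\pure r\restr\eta$ and $S^v\subseteq\eta$, and let $Z\subseteq\omega$.
The \emph{amalgam} $v*_Zr$ has support $S^v\cup S^r$, frames
$a^v_m\cup(a^r_m\setminus\eta)$, and the free levels and the
function~$\varepsilon$ of~$v$.
Below~$\eta$ it uses the functions of~$v$, and at the $r$-bound pairs
with $\beta\ge\eta$ those of~$r$.
The remaining bound pairs have $m\in A^r\setminus A^v$ and
$\beta\in a^r_m\setminus\eta$.
For these we put
\[
f_{\beta,m}(x)=
\begin{cases}
\varepsilon^v(m)&\text{if $m\in Z$, or $x(\gamma,m)\neq0$ for some
                       $\gamma\in a^r_m\cap\eta$,}\\
0&\text{otherwise.}
\end{cases}
\]
We write $v*r$ if $Z=\emptyset$.

The amalgam is a pure extension of both $v$ and~$r$.
The only thing to check is admissibility on~$a^r_m$ when
$m\in A^r\setminus A^v$.
A point of~$[v]$ is admissible on $a^r_m\cap\eta$ and has its values there in
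$\{0,\varepsilon^v(m)\}$, and the formula continues it admissibly.
If $v\le_n r\restr\eta$ then $v*r\le_n r$.

\begin{lemma}\label{lemma.cc}
For every sequence $\langle r_\alpha:\alpha\in E\rangle$ in~$\PP$ there is a
condition~$s$ such that $r_\alpha\restr\alpha=s$ for stationarily many~$\alpha$.
The partial order $\PP$ satisfies the $\aleph_2$-chain condition.
\end{lemma}

\begin{proof}
By the Pressing-Down Lemma there is $\gamma<\omega_2$ such that
$S^{r_\alpha}\cap\alpha\subseteq\gamma$ for stationarily many~$\alpha$.
By~$\CH$ only $\aleph_1$ many conditions have their support in~$\gamma$.
This gives~$s$.
If $\alpha<\alpha'$ are in the resulting stationary set and
$S^{r_\alpha}\subseteq\alpha'$ then $r_\alpha\pure r_{\alpha'}\restr\alpha'$, so
$r_\alpha*r_{\alpha'}$ extends both conditions.
\end{proof}

\subsubsection*{Working below one history}
The next lemma lets us strengthen~$r_t$ without losing the other histories.

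\begin{lemma}\label{lemma.mix}
Let $t$ be an $n$-history of~$r$.
Let $s$ be a condition with $S^r\subseteq S^s$, $[s]\subseteq[r_t]$ and
$A^s\cap n=\emptyset$, that follows~$r$ at all levels $m\ge n$.
Then there is $r'\le_n r$, with support~$S^s$, such that
\begin{enumerate}
\item[(a)] from level $n$ on, $r'$ has the same frames, free levels and
  values of~$\varepsilon$ as~$s$;
\item[(b)] $[r'_t]=[s]$;
\item[(c)] if $x\in[r']$, $m\in A^r\setminus A^{r'}$ and $\beta\in a^r_m$, and
  $x$~differs from~$t$ at a pair that precedes $(\beta,m)$, then
  $x(\beta,m)=x(\gamma,m)$, where $\gamma$ is the immediate predecessor
  of~$\beta$ in~$a^r_m$; if there is no predecessor then $x(\beta,m)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the frames, the free levels and $\varepsilon$ from~$r$ below level~$n$ and
from~$s$ from level~$n$ on.
Every $r$-bound pair is $r'$-bound, and there we keep $f^r_{\beta,m}$.

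Let $(\beta,m)$ be any other $r'$-bound pair.
It is $s$-bound, and either $\beta\notin S^r$, or $m\in A^r\setminus A^{r'}$ and
$\beta\in a^r_m$.
If $x$ agrees with~$t$ at all pairs in $\dom t$ that precede $(\beta,m)$, put
$f_{\beta,m}(x)=f^s_{\beta,m}(x)$.
If not, put $f_{\beta,m}(x)=\varepsilon^s(m)$ in case $\beta\in a^r_m$ and $\beta$
has an immediate predecessor~$\gamma$ in~$a^r_m$ with $x(\gamma,m)\neq0$, and put
$f_{\beta,m}(x)=0$ in all other cases.
This defines a condition~$r'$ that follows~$r$ at all levels and satisfies (a)
and~(c).

Let $x\in[r']$ and let $y\in[s]$ agree with~$x$ at the $s$-free pairs.
By induction $x$ and~$y$ agree at all pairs in $S^s\times\omega$ that precede the
first disagreement between $x$ and~$t$, and at all of them if there is no
disagreement.
Indeed, on $\dom t$ both agree with~$t$, at $r$-bound pairs both obey~$f^r$, and
at the other $r'$-bound pairs both obey~$f^s$.
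So $[r'_t]\subseteq[s]$, and equality follows because $r'_t$ and~$s$ have the same
choices.

To see that $x\in[r]$ it remains to check admissibility on~$a^r_m$ for
$m\in A^r\setminus A^{r'}$.
On an initial segment of~$a^r_m$ the point~$x$ agrees with $y\in[r]$, and by~(c)
the later entries are copies of their predecessors, or~$0$ if there is none.
\end{proof}

\subsubsection*{Fusion}

\begin{lemma}\label{lemma.fusion}
Let $\calQ\subseteq\PP$ and $r\in\calQ$.
Assume that for all $s\in\calQ$ and $k,n\in\omega$ we have, for
$\calU$-many~$m$, a condition $\varphi(s,k,n,m)\in\calQ$ that is $\le_n s$ and has
$m$ as a free level.
Then there is $\{m_0<m_1<\cdots\}\in\calU$ such that the recursion
\[
r_0=r,\quad n_0=0,\qquad
r_{k+1}=\varphi(r_k,k,n_k,m_k),\quad n_{k+1}=m_k+1
\]
is defined for all~$k$, and there is a condition~$u$, with support
$\bigcup_kS^{r_k}$, such that $u\le_{n_k}r_k$ for all~$k$.
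\end{lemma}

\begin{proof}
The set from which $m_k$ may be taken belongs to~$\calU$ and depends only on
$m_0$, \dots,~$m_{k-1}$.
So $(*)$ gives the sequence.

Below level~$n_k$ the frames, the free levels and~$\varepsilon$ do not change
after stage~$k$.
Let $u$ have these eventual values.
Every $m_k$ is a free level of~$u$, so $A^u\in\calU$.
For a $u$-bound pair $(\beta,m)$ use the function of the first~$r_k$ with
$\beta\in S^{r_k}$ and $m<n_k$.
Then $u$ is a condition that follows every~$r_k$ at all levels, and
$\bigcap_k[r_k]\subseteq[u]$.

Conversely let $x\in[u]$.
For each~$k$ take $y_k\in[r_k]$ that agrees with~$x$ at the free pairs below
level~$n_k$.
A cluster point~$y$ of $\langle y_k:k\in\omega\rangle$ lies in
$\bigcap_k[r_k]\subseteq[u]$ and extends the same choice for~$u$ as~$x$ does.
So $x$ and~$y$ agree on $S^u\times\omega$, and $x\in\bigcap_k[r_k]$.
\end{proof}

\begin{lemma}\label{lemma.read}
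Let $\langle\tau_k:k\in\omega\rangle$ be a sequence of names for elements of the
ground model.
Every condition has an extension~$u$ with the following property: for every~$k$
there is~$n$ such that $u_t$ decides~$\tau_k$ for every $n$-history~$t$ of~$u$.
\end{lemma}

\begin{proof}
Let $s$, $k$ and~$n$ be given.
If $t$ is an $n$-history of~$s$ then by Lemma~\ref{lemma.pure} some pure
extension of~$s_t$ decides~$\tau_k$, and Lemma~\ref{lemma.mix} gives $s'\le_n s$
such that $s'_t$ decides~$\tau_k$.
If $s''\le_n s'$ then $s''_t\le s'_t$.
So after treating the histories one by one we have a single $s'\le_n s$ that
works for all of them.
Apply Lemma~\ref{lemma.fusion} with $\varphi(s,k,n,m)=s'$ for $m\in A^{s'}$.
\end{proof}

Consequently, for every sequence $\langle z_k:k\in\omega\rangle$ of ground-model
objects in the extension there is a ground-model sequence
$\langle F_k:k\in\omega\rangle$ of finite sets with $z_k\in F_k$ for all~$k$.
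With Lemma~\ref{lemma.cc} this shows that $\PP$ preserves cardinals and
cofinalities.

\subsection*{Step 3: the main lemma}

For a set $W\subseteq\Omega$ write $W^1=W$ and $W^0=\Omega\setminus W$.

\begin{lemma}\label{lemma.main}
Let $r$ be a condition with support~$S$ and frames~$a_m$.
For each~$m$ let $c_m$ be an admissible function on~$a_m$, let
\[
C_m=\{x\in\Omega:x(\beta,m)=c_m(\beta)\text{ for all }\beta\in a_m\},
\]
and let $W_m$ be a clopen set that depends only on coordinates
in~$S\times\omega$.
Then there are $s\pure r$, with support~$S$, and $i\in\{0,1\}$ such that
$[s]\cap C_m\subseteq W_m^i$ for $\calU$-many~$m$.
\end{lemma}

\begin{proof}
We use induction on the order type of~$S$.
If $S$ is empty then every $W_m$ is $\emptyset$ or~$\Omega$, and we can take
$s=r$.
So assume that $S\neq\emptyset$.
Let $\calQ$ be the set of pure extensions of~$r$ with support~$S$.
All of these have the frames~$a_m$.

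Let $\eta\in S$.
A point~$x$ is \emph{$\eta$-quiet at level~$k$} if for all
$\beta\in a_k\setminus\eta$ we have
\[
x(\beta,k)=
\begin{cases}
x\bigl(\max(a_k\cap\eta),k\bigr)&\text{if }a_k\cap\eta\neq\emptyset,\\
0&\text{otherwise.}
\end{cases}
\]
A condition $s\in\calQ$ is \emph{$(\eta,i)$-good} if for $\calU$-many~$m$ the
following holds: every $x\in[s]\cap C_m$ that is $\eta$-quiet at all levels in
$A^s\setminus\{m\}$ belongs to~$W^i_m$.
This depends only on $[s]$ and~$A^s$.

A pure extension $s'\in\calQ$ of~$s$ is an \emph{$\eta$-quiet extension} if every
point of~$[s']$ is $\eta$-quiet at every level in $A^s\setminus A^{s'}$.
Clearly an $\eta$-quiet extension of an $(\eta,i)$-good condition is
$(\eta,i)$-good.
If $v\pure s\restr\eta$ has support $S\cap\eta$ then $v*s$ is an $\eta$-quiet
extension of~$s$.

\smallskip\noindent
\textbf{Claim 1.}
\emph{For $s\in\calQ$ and $\eta\in S$ there is $v\pure s\restr\eta$, with support
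$S\cap\eta$, such that $v*s$ is $(\eta,0)$-good or $(\eta,1)$-good.}

\smallskip
For $x\in\Omega$ and $m\in\omega$ we obtain $g_m(x)\in\Omega$ by redefining~$x$
on $(S\setminus\eta)\times\omega$, recursively.
At $s$-bound pairs we use the functions of~$s$, at free pairs of level~$m$ we
use~$c_m$, and at the other free pairs we use the value prescribed by
$\eta$-quietness.
The map~$g_m$ is continuous, and the clopen set $W'_m=g_m^{-1}[W_m]$ depends only
on coordinates in $(S\cap\eta)\times\omega$.

Apply the inductive hypothesis to $s\restr\eta$, the restrictions of the~$c_m$,
and the sets~$W'_m$.
We obtain $v$ and~$i$ such that $[v]\cap C_m\subseteq(W'_m)^i$ for
$\calU$-many~$m$.
Take such an~$m$ and let $x\in[v*s]\cap C_m$ be $\eta$-quiet at all levels in
$A^v\setminus\{m\}$.
Then $x$ is $\eta$-quiet at all levels in $A^s\setminus\{m\}$, so $g_m(x)=x$.
As $x\in(W'_m)^i$ we get $x\in W^i_m$.
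This proves the claim.

\smallskip\noindent
\textbf{Claim 2.}
\emph{There are $s_0\in\calQ$ and $i\in\{0,1\}$ such that for every $s\pure s_0$
in~$\calQ$ and every~$n$ there are $\eta\in S$ and $s'\le_n s$ in~$\calQ$ for
which $s'_t$ is $(\eta,i)$-good for all $n$-histories~$t$.}

\smallskip
Given $s$ and~$n$ we shall first choose~$\eta$.
Then for a single history~$t$ we find $s'\le_n s$ such that $s'_t$ is
$(\eta,i)$-good and such that $s'_{t'}$ is an $\eta$-quiet extension of~$s_{t'}$
for every other history~$t'$.
The second property keeps goodness intact, so we can treat the histories one
after the other with the same~$\eta$.

\emph{Case 1: for every $\eta\in S$ every member of~$\calQ$ has an
$(\eta,1)$-good pure extension in~$\calQ$.}
Let $s_0=r$ and $i=1$.
Choose $\eta\in S$ such that $a_m\subseteq\eta+1$ for all $m<n$.
Apply Lemma~\ref{lemma.mix} to $s$, $t$ and an $(\eta,1)$-good pure extension
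of~$s_t$ in~$\calQ$.
We get $s'\le_n s$ in~$\calQ$, and by (a) and~(b) the condition $s'_t$ is
$(\eta,1)$-good.
If $t'\neq t$ then every $x\in[s'_{t'}]$ differs from~$t$ at a pair $(\gamma,m)$
with $\gamma\le\eta$ and $m<n$.
This pair precedes all $(\beta,k)$ with $\beta\ge\eta$ and $k\ge n$.
So by~(c) the point~$x$ is $\eta$-quiet at all levels in $A^s\setminus A^{s'}$.

\emph{Case 2: there are $\eta\in S$ and $s_0\in\calQ$ such that no pure extension
of~$s_0$ in~$\calQ$ is $(\eta,1)$-good.}
We use this $\eta$ and this~$s_0$, and $i=0$.
Claim~1 gives $v\pure s_t\restr\eta$ such that $v*s_t$ is $(\eta,0)$-good.
Apply Lemma~\ref{lemma.mix} to $s\restr\eta$, the part of~$t$ below~$\eta$,
and~$v$.
Call the result~$w$ and put $s'=w*s$.
Then $s'\le_n s$.
By (a) and~(b) the conditions $s'_t$ and $v*s_t$ have the same body and the same
free levels, so $s'_t$ is $(\eta,0)$-good.
Since $s'$ is an $\eta$-quiet extension of~$s$, every $s'_{t'}$ is an
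$\eta$-quiet extension of~$s_{t'}$.
This proves the claim.

\smallskip
We finish with a fusion in $\{s\in\calQ:s\pure s_0\}$.
Given $s$ and~$n$ take $\eta$ and~$s'$ as in Claim~2.
For $\calU$-many~$m$ we have that $m\in A^{s'}\setminus n$ and that the
requirement in the definition of goodness holds at~$m$ for all the
conditions~$s'_t$.
For such an~$m$ take $N>m$ such that the $N$-history of a point of~$[s']$
determines whether it belongs to~$W_m$.
Let $s''$ be obtained from~$s'$ by binding the free levels in
$[n,N)\setminus\{m\}$ to zero.
Then $s''\le_n s$ and $m\in A^{s''}$.

We check that $[s'']\cap C_m\subseteq W^i_m$.
Let $x\in[s'']\cap C_m$ have $n$-history~$t$.
Let $y\in[s']$ have the same $N$-history for~$s'$ as~$x$, and the value~$0$ at
all free pairs of level~$N$ or more.
Then $y\in[s'_t]\cap C_m$, and $y$ is $\eta$-quiet at all free levels of~$s'_t$
other than~$m$.
So $y\in W^i_m$, and hence $x\in W^i_m$.

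Now apply Lemma~\ref{lemma.fusion} with $\varphi(s,k,n,m)=s''$.
The resulting condition~$u$ belongs to~$\calQ$ and satisfies
$[u]\cap C_{m_k}\subseteq W^i_{m_k}$ for all~$k$.
\end{proof}

\subsection*{Step 4: the extension}

Let $G$ be generic over the ground model~$V$ and put
$X^j_\beta=\{m:x_G(\beta,m)=j\}$.
In $V[G]$ the family~$\calU$ has cardinality~$\aleph_1$ and $E$~is still the set
of ordinals below~$\omega_2$ of cofinality~$\omega_1$.

\subsubsection*{Conditions \textup{(A)} and \textup{(B)}}
Given $\gamma<\beta$ take $r\in G$ with both in its support.
Both belong to~$a^r_m$ for all but finitely many~$m$.
If such an~$m$ is in~$A^r$ then $x_G(\cdot,m)$ is admissible on $\{\gamma,\beta\}$;
this gives~(A).
If it is not in~$A^r$ then both values are in $\{0,\varepsilon^r(m)\}$.
In neither case do we see two different non-zero values; this gives~(B).

\subsubsection*{Condition \textup{(C)}}
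We treat~$q^j_\alpha$.
For~$p$ read $\alpha=\omega_2$ and omit all mention of~$X^j_\alpha$.
For a condition~$r$ let $c_m$ be the function on~$a^r_m$ that is $0$
below~$\alpha$ and $j$ from~$\alpha$ on.

Finite intersections from the generating family are infinite, by density.
Indeed, if $B\in\calU$ and the support of~$r$ contains the ordinals involved then
we can bind any large enough level $m\in A^r\cap B$ using~$c_m$.

Let $\dot X$ be a name for a subset of~$\omega$.
By Lemma~\ref{lemma.read} there are densely many~$r$ with clopen sets~$W_m$,
depending only on $S^r\times\omega$, such that $r$ forces
$\dot X=\{m:x_G\in W_m\}$.
So by Lemma~\ref{lemma.main} there are $s\in G$ and $B\in\calU$ such that the set
\[
M=\{m\in B:x_G(\cdot,m)\restr a^s_m=c_m\}
\]
is contained in~$X$ or disjoint from it, where $X$ is the value of~$\dot X$.
As $\alpha$ has uncountable cofinality there is $\beta<\alpha$ above
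$S^s\cap\alpha$.
Take $u\le s$ in~$G$ with $\beta$ and~$\alpha$ in its support.
For all but finitely many $m\in A^u$ the function $x_G(\cdot,m)$ is admissible on
$a^s_m\cup\{\beta,\alpha\}$.
Therefore $M$ contains all but finitely many elements of
$B\cap A^u\cap X^0_\beta\cap X^j_\alpha$.
As $\calU$ contains the cofinite sets, our filter contains $X$ or its
complement.

\subsubsection*{Condition \textup{(D)}}
Let $r$ force that $\dot Y$ is unbounded in~$\omega_2$.
For $\alpha\in E$ choose $r_\alpha\le r$ and $\beta_\alpha\ge\alpha$ in the support
of~$r_\alpha$ such that $r_\alpha$ forces $\beta_\alpha\in\dot Y$.
By Lemma~\ref{lemma.cc} there are a condition~$s$ and a stationary set
$E'\subseteq E$ such that $r_\alpha\restr\alpha=s$ for $\alpha\in E'$.
Then $s\le r$, and $A^{r_\alpha}=A^s$ for $\alpha\in E'$.
We show that $s$ forces that $A^s$ is as required.

Let $B\in\calU$ and $v\le s$, and put $Z=A^s\setminus B$.
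By Lemma~\ref{lemma.pure} we may assume that $v\pure s$, and after binding levels
that $A^v\cap Z=\emptyset$.
Take $\alpha\in E'$ with $S^v\subseteq\alpha$.
The amalgam $v*_Zr_\alpha$ extends $v$ and~$r_\alpha$.
It forces $x_G(\beta_\alpha,m)=\varepsilon^v(m)\neq0$ whenever $m\in Z$ and
$\beta_\alpha\in a^{r_\alpha}_m$.
So it forces that $\beta_\alpha\in\dot Y$ and that $Z\cap X^0_{\beta_\alpha}$ is
finite.

\subsubsection*{Selectivity and the continuum}
Let $\langle P_m:m\in\omega\rangle$ be a sequence in~$p$.
By (A) and~(C) there are one~$\beta$ and sets $B_m\in\calU$ with
$B_m\cap X^0_\beta\subseteq P_m$ for all~$m$.
Cover $\langle B_m:m\in\omega\rangle$ by a ground-model sequence of finite subsets
of~$\calU$ and take their intersections; in this way we may assume that the
sequence is in~$V$.
Take $A\in\calU$ such that $n\in B_m$ whenever $m<n$ are in~$A$.
Then $A\cap X^0_\beta$ does the same for the sets~$P_m$.
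So $p$ is selective.

Every subset of~$\omega$ in $V[G]$ has the form $\{m:x_G\in W_m\}$ for a
ground-model sequence of clopen sets, and there are
$\aleph_2^{\aleph_0}=\aleph_2$ of these.
By~(C) the sets $X^0_\alpha$ with $\alpha\in E$ are distinct.
So $\cee=\aleph_2$.
Together with Section~\ref{sec.point} this proves the theorem.

\section{Some questions}

We have separated the two normality properties at one point.
We do not know whether there is a model in which $\Nstar\setminus\{p\}$ is normal
for some~$p$ while $\beta\N\setminus\{q\}$ is non-normal for all~$q$.

The construction is tied to $\cee=\aleph_2$.
Is the conclusion of the theorem consistent with larger values of~$\cee$?

Finally, to complete the analogy with~$\beta L$: can one arrange, for $d=2$, that
some involution of~$\Nstar$ interchanges the two wings and has~$p$ as its only
fixed point?

\end{document}
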